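\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\Auteq}{\operatorname{Auteq}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
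\newcommand{\rk}{\operatorname{rk}}
\newcommand{\RHom}{R\mathcal{H}om}

\begin{document}

\title{A short proof of the splitting theorem for the conifold smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keating and Smith proved that a free group of infinite rank is a retract of the compactly supported symplectic mapping class group of the conifold smoothing. We give a short proof. Homological mirror symmetry remains an input, but stability conditions and linearity over symplectic cohomology are replaced by a normal form for autoequivalences of the mirror, obtained by restricting a tilting complex to the exceptional $\bP^1$. The same normal form classifies the spherical objects.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

The conifold smoothing is the affine threefold
\[
X=\{u_1v_1=z-1,\ u_2v_2=z+1\}\subset \bC^4\times\bC^*,
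\]
with the exact symplectic form $\omega$ induced from the ambient space. Write $\bZ^{*\infty}$ for the free group of countably infinite rank. Our purpose is to reprove the following result.

\begin{theorem}[{\cite[Theorem 1.1]{KS}}]\label{thm:main}
There are homomorphisms
\[
\bZ^{*\infty}\longrightarrow \pi_0\Symp_c(X,\omega)\longrightarrow \bZ^{*\infty}
\]
whose composite is the identity, and the first of which sends the generators to Dehn twists in Lagrangian spheres. Hence $\pi_0\Symp_c(X,\omega)$ is not finitely generated.
\end{theorem}

The mirror $Y$ of $X$ is an open subset of the total space of $\cO(-1)^{\oplus2}\to\bP^1$ containing the zero-section $C$. Let $D(Y)$ be its bounded derived category. Two symmetries of $D(Y)$ are evident: the functor $\lambda=-\otimes\cO(1)$, and an involution $\sigma$ which exchanges $\cO$ and $\cO(1)$. They define an action of
\[
\Gamma=\langle\lambda\rangle*\langle\sigma\rangle=\bZ*\bZ/2 .
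\]
The retraction in Theorem \ref{thm:main} comes from the following normal form.

\begin{theorem}\label{thm:normal}
For every exact $\bC$-linear autoequivalence $\Phi$ of $D(Y)$ there is a unique $\gamma\in\Gamma$ such that, for some $n\in\bZ$,
\[
\Phi(\cO)\cong\gamma(\cO)[n]\quad\text{and}\quad \Phi(\cO(1))\cong\gamma(\cO(1))[n].
\]
The assignment $\rho(\Phi)=\gamma$ is a group homomorphism.
\end{theorem}

On the way to Theorem \ref{thm:main} we also recover the second theorem of Keating and Smith.

\begin{theorem}[{\cite[Theorem 1.3]{KS}}]\label{thm:spherical}
The spherical objects of $D(Y)$ make up one orbit of the group generated by $\lambda$, the shift, and the spherical twist in $\cO_C$.
\end{theorem}

These three functors generate the pure braid group action considered in \cite{KS}.

\subsection{Context}

The original proof of Theorem \ref{thm:main} combines the mirror equivalence of Chan, Pomerleano and Ueda \cite{CPU} with Toda's determination of the space of stability conditions, and thence of the autoequivalences linear over $\Gamma(\cO_Y)$ \cite{Toda1,Toda2}. To apply Toda's theorem one has to compare $\Gamma(\cO_Y)$ with $SH^0(X)$ and control linearity over that ring. The proof also studies Fourier--Mukai kernels, finds a Lagrangian torus mirror to a point, and makes symplectomorphisms of non-compact support act on the wrapped category. Xie and Li \cite{XL} extend the theorem to other plumbings, again by way of Toda's results. For further splitting theorems see \cite{KSW}.

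The original proof of Theorem \ref{thm:spherical} uses equivariant Floer theory and the Nielsen--Thurston classification. Shimpi \cite{Shimpi} has given an algebro-geometric proof, within a study of simple and tilting complexes for arbitrary flops of an irreducible curve. His work and Toda's are the closest antecedents of Theorem \ref{thm:normal}. What we offer is a short direct argument, which uses neither.

\subsection{Remarks on the proofs}

The key point is that the complex $\Phi(\cO\oplus\cO(1))$ has no positive self-extensions. Unless it is a shifted vector bundle, this forces the top and bottom cohomology sheaves of its restriction to $C$ to be sums of copies of $\cO_C(i)$ and $\cO_C(i+1)$ respectively, for a single integer $i$. The functor $\lambda$ adds one to $i$. The functor $\sigma$ shortens the complex if $i=0$ and lengthens it otherwise. Existence and uniqueness of the normal form follow together.

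From symplectic topology we import the mirror equivalence, in the form that identifies two cotangent fibres with $\cO$ and $\cO(1)$, and standard Floer theory, including Seidel's description of Dehn twists. These inputs are stated in Section \ref{sec:floer} and Theorem \ref{thm:hms}, and all of them are also used in \cite{KS}.

Several ideas are borrowed. Passing to the mirror, and cutting down the autoequivalence group by the action on homology, is the strategy of \cite{KS}. So is the idea of recognising a spherical object from the growth of the iterates of its twist. Shortening a complex by examining its extreme cohomology is a familiar method, see \cite{IU,HW}. The functor $\lambda\sigma$ is a version of the Atiyah flop functor, whose square is well known to be an inverse spherical twist \cite{Toda0}.

\section{The conifold smoothing}

\subsection{Lagrangian submanifolds}

We recall the geometry from \cite[Sections 1 and 3]{CPU}. The function $z\colon X\to\bC^*$ is a Morse--Bott fibration with critical values $\pm1$. Moving the two critical values, or changing the K\"ahler potential, does not change the Liouville manifold up to exact symplectomorphism, and as usual we identify these models.

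Each smooth fibre contains the torus $\{|u_1|=|v_1|,\ |u_2|=|v_2|\}$. Over an embedded path joining the critical values, these tori sweep out a Lagrangian $3$-sphere. Two such spheres $V_0,V_1$ form the compact core of $X$. Their cotangent fibres are Lagrangian planes $L_0,L_1$, and $L_i$ meets $V_j$ transversally in $\delta_{ij}$ points.

The plane $L_0$ lies over a ray from $0$ to $\infty$. In each fibre over the ray it meets the torus transversally in one point. Paths which spiral around the origin therefore give Lagrangian spheres $W_1,W_2,\dots$ with intersection numbers
\begin{equation}\label{eq:spheres}
|L_0\cdot W_n|=n .
\end{equation}

\begin{lemma}\label{lem:intersection}
If $\phi\in\Symp_c(X)$, then $\phi(L_i)\cdot V_j=L_i\cdot V_j$.
\end{lemma}

\begin{proof}
The functions $u_1,u_2$ have no common zero on $X$, because $u_1v_1\ne u_2v_2$. So the flow $(e^su_1,e^{-s}v_1,e^su_2,e^{-s}v_2,z)$ eventually carries $V_j$ off the support of $\phi$. Outside that support $\phi(L_i)$ and $L_i$ coincide.
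\end{proof}

\subsection{Floer theory}\label{sec:floer}

Let $D\cW(X)$ be the derived wrapped Fukaya category, $\bZ$-graded and over $\bC$. We use three standard facts.

\begin{enumerate}
\item[(F1)] The group $\pi_0\Symp_c(X)$ acts on $D\cW(X)$ by exact autoequivalences, with $\phi$ sending a Lagrangian brane $L$ to $\phi(L)$. Indeed $H^1_c(X)\cong H_5(X)=0$, since $X$ is an affine threefold. So compactly supported symplectomorphisms are exact and canonically graded \cite{SeidelGraded}, and compactly supported isotopies between them are Hamiltonian.
\item[(F2)] If $L$ and $V$ are branes and $V$ is closed, then $\Hom^*(L,V)$ is finite-dimensional with Euler characteristic $\pm L\cdot V$, and $\Hom^*(V,V)\cong H^*(V;\bC)$.
\item[(F3)] If $W$ is a Lagrangian sphere and $V$ is a closed brane, then the Dehn twist $\tau_W$ takes $V$ to the cone of the evaluation map $\Hom^*(W,V)\otimes W\to V$ \cite[Corollary 17.17]{SeidelBook}.
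\end{enumerate}

\section{The conifold resolution}

\subsection{Set-up}

Let
\[
B=\bC[x_1,x_2,y_1,y_2,f^{-1}],\qquad f=(x_1y_1-1)(x_2y_2-1),
\]
graded by $\deg x_k=1$ and $\deg y_k=-1$. Then
\[
Y=(\Spec B\setminus\{x_1=x_2=0\})/\bC^*,\qquad C=\{y_1=y_2=0\}\cong\bP^1 .
\]
The canonical bundle of $Y$ is trivial, and every line bundle is some $\cO(m)$. We have $H^0(\cO(m))=B_m$, and $H^1(\cO(m))\neq0$ exactly when $m\le-2$. The two affine charts $\{x_k\neq0\}$ cover $Y$, so coherent sheaves have no cohomology above degree one.

Put $R=B_0$. The proper map $Y\to\Spec R$ contracts $C$ to the maximal ideal $\fm=(x_ky_l)$ and is an isomorphism elsewhere. The four functions $x_ky_l$ generate the ideal sheaf $I$ of $C$.

Set $P_0=\cO$, $P_1=\cO(1)$ and $P=P_0\oplus P_1$. This is a tilting bundle \cite{VdB,CPU}: it has no higher self-extensions, and $R\Hom(P,-)$ identifies $D(Y)$ with the bounded derived category of finitely generated modules over
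\[
A=\End(P)=\begin{pmatrix}B_0&B_{-1}\\ B_1&B_0\end{pmatrix}.
\]
The objects $S_0=\cO_C$ and $S_1=\cO_C(-1)[1]$ satisfy
\begin{equation}\label{eq:dual}
\Hom^*(P_i,S_j)=\bC^{\delta_{ij}},\quad\text{in degree }0 .
\end{equation}
Put $S=S_0\oplus S_1$. The $x_k$ and $y_k$ generate a square-zero ideal of $A/\fm A$ with quotient $\bC\times\bC$. So $S_0,S_1$ are the only simple $A$-modules killed by $\fm$. On a one-dimensional module the $x_k$ and $y_k$ act by zero, and hence so does $\fm$. Thus \eqref{eq:dual} characterises $S_j$.

Exchanging $x_k$ with $y_k$ gives an involution of $A$ which swaps the two idempotents. Let $\sigma$ be the induced involution of $D(Y)$. It swaps $P_0$ with $P_1$, and $S_0$ with $S_1$, and it takes $x_k\colon P_0\to P_1$ to $y_k\colon P_1\to P_0$. Write $\Auteq$ for the group of exact $\bC$-linear autoequivalences of $D(Y)$ up to isomorphism. Then $\sigma$ and $\lambda=-\otimes\cO(1)$ define a homomorphism $\Gamma\to\Auteq$.

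For $E\in D(Y)$, let $\bar E$ be the derived restriction to $C$, and $\bar E^d$ its cohomology sheaves. As $C\cong\bP^1$, we have $\bar E\cong\bigoplus_d\bar E^d[-d]$, and each $\bar E^d$ is a sum of line bundles and a torsion sheaf.

\subsection{Restricting a tilting complex to $C$}

By a \emph{translate} of $P$ we mean an object $\Phi(P)$ with $\Phi\in\Auteq$.

\begin{lemma}\label{lem:shape}
Let $M$ be a translate of $P$. There are integers $i$ and $a\le b$ such that $\bar M^d=0$ for $d\notin[a,b]$ and one of the following holds.
\begin{enumerate}
\item $a=b$, and $M\cong(\cO(i)\oplus\cO(i+1))[-a]$.
\item $a<b$, the sheaves $\bar M^b$ and $\bar M^a$ are non-zero sums of copies of $\cO_C(i)$ and of $\cO_C(i+1)$ respectively, and $\Ext^1_C(\bar M^a,\bar M^{b-1})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=\Phi(P)$ and $\cG=\RHom(M,M)$. Let $\cF=\cH^n(\cG)$ be the highest non-zero cohomology sheaf of $\cG$.

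Suppose $n\le0$. The derived fibre of $M$ at any closed point then has no endomorphisms of positive degree, so it lies in a single degree. Since $Y$ is connected, $M$ is a shift of a vector bundle. The summands $\Phi(P_j)$ have commutative endomorphism rings, so they have rank one. They are non-isomorphic and have no higher extensions with each other, so their degrees differ by one. This is case (1).

Suppose $n>0$. For any $E\in D(Y)$, hypercohomology fits into exact sequences
\begin{equation}\label{eq:ses}
0\to H^1(\cH^{k-1}(E))\to\bH^k(E)\to H^0(\cH^k(E))\to0 .
\end{equation}
Since $\bH^k(\cG)=\Ext^k(P,P)=0$ for $k>0$, we get $H^0(\cF)=H^1(\cF)=0$. A closed subscheme of $Y$ disjoint from $C$ is affine, so the support of $\cF$ meets $C$.

The complex $I\otimes^L\cG$ lies in degrees $\le n$. Its $n$-th cohomology sheaf $I\otimes\cF$ is a quotient of $\cF^{\oplus4}$, and so has vanishing $H^1$. By \eqref{eq:ses}, $\bH^k(I\otimes^L\cG)=0$ for $k>n$. The triangle $I\otimes^L\cG\to\cG\to\bar\cG$ now gives
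\begin{equation}\label{eq:vanish}
\bH^k(\bar\cG)=0\quad\text{for }k\ge n,\qquad\text{where}\quad
\bar\cG\cong\bigoplus_{d,e}\RHom_C(\bar M^d,\bar M^e)[d-e].
\end{equation}

The complex $\bar\cG$ lies in degrees $\le n$, and $\cH^n(\bar\cG)=\cF|_C$ is non-zero. This sheaf has no sections by \eqref{eq:vanish}, so it has positive rank. Hence there are $a$ and $b=a+n$ for which $\bar M^a$ and $\bar M^b$ have positive rank. A non-zero $\bar M^d$ with $d<a$, paired with $\bar M^b$, would give $\bar\cG$ cohomology above degree $n$. The same holds for $d>b$, paired with $\bar M^a$. So $\bar M^d=0$ outside $[a,b]$.

Finally, \eqref{eq:vanish} gives
\[
\Hom_C(\bar M^a,\bar M^b)=\Ext^1_C(\bar M^a,\bar M^b)=\Ext^1_C(\bar M^a,\bar M^{b-1})=0 .
\]
The first vanishing excludes torsion in $\bar M^b$, and the second excludes torsion in $\bar M^a$. The only line bundle on $\bP^1$ without cohomology is $\cO(-1)$. So every summand of $\bar M^a$ has degree one more than every summand of $\bar M^b$. This is case (2).
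\end{proof}

We call $i$ the \emph{type} of $M$ and $b-a$ its \emph{length}. Applying $\lambda$ raises the type by one and preserves the length.

To understand $\sigma$ we use an invariant which it preserves. The \emph{width} of a finite-dimensional graded vector space is the difference between its highest and lowest degrees. Let $w(M)$ be the width of $\Hom^*(M,S)$, and put
\[
D_j(M)=\{k\in\bZ : \Hom(M,S_j[-k])\ne0\}.
\]
Then $D_j(\sigma M)=D_{1-j}(M)$ and $w(\sigma M)=w(M)$.

\begin{lemma}\label{lem:width}
Let $M$ be a translate of $P$ of type $i$ and length $n$.
\begin{enumerate}
\item If $i\neq0$, then $w(M)=n+1$ and $\max D_1(M)>\max D_0(M)$.
\item If $i=0$, then $w(M)=n$. If also $n>0$, then $\max D_0(M)>\max D_1(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By adjunction, $\Hom^*(M,S_j)$ is computed on $C$ from $\bar M$. An indecomposable summand of $\bar M^d$ contributes the following elements to $D_0$ and $D_1$.
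\[
\begin{array}{c|c|c|c|c}
 & \cO_C(m),\ m<0 & \cO_C & \cO_C(1) & \cO_C(m),\ m>1,\text{ or torsion}\\ \hline
D_0 & d & d & \text{none} & d-1\\
D_1 & d+1 & \text{none} & d & d
\end{array}
\]
In both cases of Lemma \ref{lem:shape}, $\cO_C(i)$ occurs in $\bar M^b$ and $\cO_C(i+1)$ occurs in $\bar M^a$, and no other indecomposable sheaf occurs in either. We read off the following.

If $i>0$, then $D_0\cup D_1$ has extremes $a-1\in D_0$ and $b\in D_1$, and $b\notin D_0$.

If $i<0$, then the extremes are $a\in D_0$ and $b+1\in D_1$, and $b+1\notin D_0$.

If $i=0$, then the extremes are $a\in D_1$ and $b\in D_0$. When $n>0$, the sheaf $\bar M^b$ contributes nothing to $D_1$. So $b\in D_1$ would require a summand $\cO_C(m)$ of $\bar M^{b-1}$ with $m<0$. This is impossible, as $\Ext^1_C(\cO_C(1),\bar M^{b-1})=0$.
\end{proof}

\begin{corollary}\label{cor:pingpong}
Let $M$ be a translate of $P$ of type $i$ and length $n$.
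\begin{enumerate}
\item If $i\ne0$, then $\sigma M$ has type $0$ and length $n+1$.
\item If $i=0$ and $n>0$, then $\sigma M$ has non-zero type and length $n-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $w(\sigma M)=w(M)>0$, and $\sigma$ reverses the inequality between $\max D_0$ and $\max D_1$. So $\sigma M$ falls under the other case of Lemma \ref{lem:width}, and its length is determined by $w$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:normal}}

Let $K\subset\Auteq$ be the subgroup of those $\kappa$ for which $\kappa(P_j)\cong P_j[n]$ for $j=0,1$ and some common $n$. We show that $\Auteq=K\rtimes\Gamma$. The homomorphism $\rho$ is then the projection to $\Gamma$.

\emph{Existence.} Let $\Phi\in\Auteq$. A power of $\lambda$ makes the type of $\Phi(P)$ zero. If the length is positive, $\sigma$ then reduces it by one. Repeating this, we find $\gamma\in\Gamma$ with $\gamma^{-1}\Phi(P)\cong P[n]$. After composing once more with $\sigma$ if the two summands are interchanged, we have $\gamma^{-1}\Phi\in K$.

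\emph{Uniqueness.} Write $\gamma\in\Gamma$ in reduced form
\[
\gamma=\sigma^{e}\lambda^{i_k}\sigma\cdots\sigma\lambda^{i_1}\sigma^{e'},\qquad i_1,\dots,i_k\neq0,\quad e,e'\in\{0,1\},
\]
and put $|\gamma|=k$, with $|1|=|\sigma|=0$. By Corollary \ref{cor:pingpong}(1) and induction, $\lambda^{i_k}\sigma\cdots\sigma\lambda^{i_1}(P)$ has type $i_k$ and length $k-1$. As $\sigma P\cong P$, Lemma \ref{lem:width} gives
\begin{equation}\label{eq:word}
w(\gamma P)=|\gamma| .
\end{equation}
So an element of $\Gamma$ which acts by an element of $K$ is $1$ or $\sigma$. The latter is excluded because it swaps $P_0$ and $P_1$.

\emph{Normality.} Since $\Auteq=\Gamma K$ and $\sigma$ normalises $K$, it is enough to show that $\lambda^{\pm1}K\lambda^{\mp1}\subset K$. For this it suffices to show that an autoequivalence $\kappa$ which fixes $P_0$ and $P_1$ also fixes $\cO(2)$ and $\cO(-1)$.

Any two sections $s_1,s_2$ of $\cO(1)$ without common zeros give exact Koszul sequences
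\begin{equation}\label{eq:koszul}
0\to P_0\xrightarrow{(s_1,s_2)}P_1^{\oplus2}\to\cO(2)\to0,\qquad
0\to\cO(-1)\to P_0^{\oplus2}\xrightarrow{(s_1,s_2)}P_1\to0 .
\end{equation}
The sections $x_1,x_2$ generate $\Hom(P_0,P_1)$ as a module over $\End(P_1)$. Hence so do $\kappa(x_1),\kappa(x_2)$, and therefore these too have no common zero. Comparing \eqref{eq:koszul} for the two pairs proves the claim. \qed

\subsection{Spherical twists}

Call $E\in D(Y)$ \emph{spherical} if $\Ext^*(E,E)\cong H^*(S^3;\bC)$ as graded vector spaces.

Such an object is supported on $C$. Indeed, $R$ acts on $E$ through $\End(E)=\bC$, so one maximal ideal of $R$ kills all the cohomology sheaves of $E$, as well as $\Hom^*(P,E)$. If that ideal were not $\fm$, the cohomology sheaves would be sums of copies of a single skyscraper sheaf $\cO_y$. A non-zero map from the top one to the bottom one gives an endomorphism of $E$ of negative degree, unless they lie in the same degree. So $E$ would be a shift of $\cO_y$, which has non-zero $\Ext^1$.

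In particular Serre duality applies, and $\Hom^k(E,F)\cong\Hom^{3-k}(F,E)^\vee$ for all $F$. By \cite{ST} there is an autoequivalence $T_E$ with triangles
\begin{equation}\label{eq:twist}
\Hom^*(E,F)\otimes E\to F\to T_E(F),\qquad T_E^{-1}(F)\to F\to\Hom^*(F,E)^\vee\otimes E,
\end{equation}
and $T_E(E)\cong E[-2]$. On objects, $T_{E[1]}$ agrees with $T_E$, and $T_{\Psi E}$ agrees with $\Psi T_E\Psi^{-1}$ for any $\Psi\in\Auteq$.

Let $\Gamma$ act on $\bZ$ by $\lambda(m)=m+1$ and $\sigma(m)=1-m$, and let $N\subset\Gamma$ be the kernel of this action. Put
\[
t_k=\lambda^k(\lambda\sigma)^{-2}\lambda^{-k}.
\]
The index two subgroup of $\Gamma$ acting by translations is free on $\lambda$ and $\sigma\lambda\sigma$, and hence free on $\lambda$ and $t_0$. In it, $N$ is the kernel of the map to $\bZ$ given by $\lambda\mapsto1$, $t_0\mapsto0$. Therefore \emph{$N$ is free with basis $\{t_k\}_{k\in\bZ}$}.

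For $E\in D(Y)$ write $\deg E=\deg\bar E$. Riemann--Roch on $C$ gives
\[
\chi(E,S_1)=\deg E,\qquad \chi(E,S_0)=\rk E-\deg E .
\]
So $\lambda$ and $\sigma$ preserve the rank, and they act on the degrees of rank one objects by the formulae above. In other words,
\begin{equation}\label{eq:degree}
\rk\gamma(P_j)=1,\qquad\deg\gamma(P_j)=\gamma(j)\qquad(\gamma\in\Gamma,\ j=0,1).
\end{equation}

\begin{lemma}\label{lem:rho}
Let $\Phi\in\Auteq$.
\begin{enumerate}
\item If $\chi(\Phi P_0,S_1)=\chi(\Phi P_1,S_0)=0$, then $\rho(\Phi)\in N$.
\item If $\Phi(S_j)\cong S_j$ for $j=0,1$, then $\rho(\Phi)=1$.
\item $\rho(T_{\cO_C(k)})=t_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:degree}, the isometry of $\bZ$ defined by $\rho(\Phi)$ fixes $0$ and $1$.

(2) We have $\Hom^*(\Phi P_i,S_j)\cong\Hom^*(P_i,S_j)$. Hence $w(\Phi P)=0$, and $\rho(\Phi)\in\{1,\sigma\}$ by \eqref{eq:word}. Since $\Hom^*(\Phi P_0,S_0)\ne0$, it is not $\sigma$.

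(3) After conjugating by $\lambda^k$ we may take $k=0$. By \eqref{eq:dual} and \eqref{eq:twist}, $T_{S_0}^{-1}$ fixes $P_1$ and sends $P_0$ to $I$. The functor $\lambda\sigma$ fixes $P_1$ and sends $P_0$ to $\cO(2)$, which is the cone of $(x_1,x_2)\colon P_0\to P_1^{\oplus2}$. So $(\lambda\sigma)^2(P_0)$ is the cone of $(y_1,y_2)\colon\cO(2)\to\cO(1)^{\oplus2}$. This is the Koszul resolution of $I$.
\end{proof}

\section{Classification of spherical objects}\label{sec:spherical}

\begin{proposition}\label{prop:spherical}
Every spherical object $E\in D(Y)$ is a shift of $g(\cO_C(k))$ for some $g\in N$ and $k\in\bZ$. Consequently $\rho(T_E)=gt_kg^{-1}$.
\end{proposition}

\begin{proof}
Every element of $\Gamma$ has the form $g\lambda^k$ or $g\lambda^k\sigma$ with $g\in N$, and $\sigma$ permutes $S_0$ and $S_1$. So it is enough to show that some element of $\Gamma$ takes $E$ to a shift of $S_0$ or $S_1$. Put $\gamma=\rho(T_E)$. Replacing $E$ by its image under an element of $\Gamma$ conjugates $\gamma$. We may thus assume that $\gamma$ is $\sigma$, a power of $\lambda$, or a cyclically reduced word $\lambda^{i_1}\sigma\cdots\lambda^{i_l}\sigma$.

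\emph{Step 1: $w(T_EP)\le2$.} Let $U=\Hom^*(E,P)$. As $T_E(E)\cong E[-2]$, there are triangles
\[
U[-2j]\otimes E\to T_E^{\,j}P\to T_E^{\,j+1}P\qquad(j\ge0).
\]
Applying $\Hom^*(-,S)$ shows that $w(T_E^{\,n}P)\le2n+c$, with $c$ independent of $n$. By \eqref{eq:word} the left side is $|\gamma^n|$, which is $ln$ for a cyclically reduced word as above. Hence $l\le2$. In the other two cases $|\gamma|\le1$. So always $w(T_EP)=|\gamma|\le2$.

\emph{Step 2: $\dim U=1$.} By Serre duality, $U^\vee$ is a shift of $\Hom^*(P,E)$, which is the cohomology of $E$ as a complex of $A$-modules. This cohomology is non-zero and killed by $\fm$. Let $a\le b$ be its extreme degrees.

A simple quotient of the top module gives a non-zero class $\xi\in\Hom^{-b}(E,S_j)$ for some $j$. A simple submodule of the bottom module gives a non-zero class in $\Hom^a(S_{j'},E)$ for some $j'$, and so by duality a non-zero class $\xi'\in\Hom^{3-a}(E,S_{j'})$. The degrees of $\xi$ and $\xi'$ differ by $b-a+3$. This exceeds the width $b-a$ of $U^\vee$, so $U^\vee\otimes\xi$ and $U^\vee\otimes\xi'$ occupy disjoint sets of degrees.

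The triangle $U\otimes E\to P\to T_EP$ gives an exact sequence
\[
\Hom^*(P,S)\xrightarrow{\ \alpha\ }U^\vee\otimes\Hom^*(E,S)\xrightarrow{\ \beta\ }\Hom^{*+1}(T_EP,S),
\]
which is the direct sum of the corresponding sequences for $S_0$ and $S_1$. In each of these, the image of $\alpha$ lies in degree zero and has dimension at most one, by \eqref{eq:dual}. So $\beta$ is injective on one of $U^\vee\otimes\xi$ and $U^\vee\otimes\xi'$, and kills at most a line in the other.

If $\dim U\ge2$, there is therefore a homogeneous $u\in U^\vee$ with $\beta(u\otimes\xi)$ and $\beta(u\otimes\xi')$ both non-zero. Their degrees differ by at least $3$, contradicting Step 1. So $E$ is a shift of a one-dimensional $A$-module, that is, of $S_0$ or $S_1$.

The formula for $\rho(T_E)$ follows from Lemma \ref{lem:rho}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spherical}]
Let $E$ be a shift of $g(\cO_C(k))$ with $g\in N$. Choose a word $\Psi$ in $\lambda$ and $T_{\cO_C}$ with $\rho(\Psi)=g\lambda^k$, and write $\Psi=g\lambda^k\kappa$ with $\kappa\in K$. Since \eqref{eq:dual} characterises $S_0$, the functor $\kappa$ fixes $\cO_C$ up to shift. So $E$ is a shift of $\Psi(\cO_C)$.
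\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We use mirror symmetry in the following form.

\begin{theorem}[{\cite[Theorem 1.2]{CPU}}]\label{thm:hms}
For a suitable grading of $X$, there is a $\bC$-linear exact equivalence $D\cW(X)\simeq D(Y)$ which takes $L_j$ to $P_j$ for $j=0,1$.
\end{theorem}

The cited theorem concerns the subcategory generated by $L_0$ and $L_1$. This is the whole category, because cocores generate \cite{CDGG,GPS}. See also \cite[Theorem 3]{XL}.

Identify the two categories and put $G=\pi_0\Symp_c(X)$. By (F1) and Theorem \ref{thm:normal} we obtain a homomorphism, again written $\rho\colon G\to\Gamma$. The sphere $V_j$, suitably graded, satisfies \eqref{eq:dual}, so $V_j\cong S_j$.

\begin{lemma}\label{lem:image}
The group $H=\rho(G)$ is contained in $N$.
\end{lemma}

\begin{proof}
For $\phi\in G$ and $j=0,1$, (F2) and Lemma \ref{lem:intersection} give
\[
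\chi(\phi(P_j),S_{1-j})=\pm\,\phi(L_j)\cdot V_{1-j}=\pm\,L_j\cdot V_{1-j}=0 .
\]
Now apply Lemma \ref{lem:rho}(1).
\end{proof}

\begin{lemma}\label{lem:twists}
There are elements $g_n\in N$ and pairwise distinct integers $k_n$, for $n\geq1$, such that $\rho(\tau_{W_n})=g_nt_{k_n}g_n^{-1}$.
\end{lemma}

\begin{proof}
The object $W_n$ is spherical by (F2), so by Proposition \ref{prop:spherical} it is a shift of some $g_n(\cO_C(k_n))$. By (F3), $\tau_{W_n}$ and $T_{W_n}$ agree on $S_0$ and $S_1$. Lemma \ref{lem:rho}(2) then gives
\[
\rho(\tau_{W_n})=\rho(T_{W_n})=g_nt_{k_n}g_n^{-1}.
\]
By \eqref{eq:degree}, $g_n^{-1}P_0$ has rank one and degree zero. So \eqref{eq:spheres} and (F2) give
\[
n=|\chi(P_0,W_n)|=|\chi(g_n^{-1}P_0,\cO_C(k_n))|=|k_n+1|,
\]
and the $k_n$ are distinct.
\end{proof}

Apply the Kurosh subgroup theorem \cite[I.5.5]{Serre} to the subgroup $H$ of the free product $N=\ast_{k}\langle t_k\rangle$. It says that $H$ is the free product of a free group and of the groups $H\cap g\langle t_k\rangle g^{-1}$, where $k\in\bZ$ and $g$ runs over suitable representatives of the double cosets $H\backslash N/\langle t_k\rangle$.

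Choose $h_n\in H$ so that the representative of $Hg_n\langle t_{k_n}\rangle$ lies in $h_ng_n\langle t_{k_n}\rangle$. By Lemma \ref{lem:twists}, the corresponding factor is the infinite cyclic group generated by
\[
e_n=h_n\,\rho(\tau_{W_n})\,h_n^{-1}.
\]
Different values of $n$ give different factors, since the $k_n$ are distinct. So the $e_n$ freely generate a free factor $F\cong\bZ^{*\infty}$ of $H$. Let $r\colon H\to F$ be the retraction which kills the remaining factors.

Finally, choose $\phi_n\in\Symp_c(X)$ with $\rho(\phi_n)=h_n$, and define $\iota\colon F\to G$ by
\[
\iota(e_n)=\phi_n\tau_{W_n}\phi_n^{-1}=\tau_{\phi_n(W_n)} .
\]
Then $(r\circ\rho)\circ\iota$ is the identity of $F$. In particular $G$ surjects onto $\bZ^{*\infty}$, so it is not finitely generated. This proves Theorem \ref{thm:main}. \qed

\begin{remark}
In \cite[Theorem 5.1]{KS} the mirror equivalence is quoted with the additional information that each $\cO_C(k)$ is mirror to an explicit matching sphere. Granting this, (F3) and Lemma \ref{lem:rho} show directly that $\rho$ takes the Dehn twists in those spheres to the basis $\{t_k\}$ of $N$. Then $\rho\colon G\to N$ is itself the retraction, and one can omit both Section \ref{sec:spherical} and the Kurosh theorem. We have not assumed this, because \cite[Theorem 4.2]{CPU} states it for the SYZ transform rather than for the equivalence of categories.
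\end{remark}

\end{document}
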